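# Inertia groups of M⁴ × Sᵏ in all dimensions, and smooth structures on ℂP² × Sᵏ

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *inertia group* I(X) of a closed oriented smooth n-manifold X consists of those Σ ∈ Θₙ for which X#Σ is orientation-preservingly diffeomorphic to X. It contains the *concordance inertia group* I_c(X) = ker(Θₙ → [X, Top/O]). The group I_c(X) depends only on the stable homotopy type of X, whereas I(X) involves all self-equivalences of X.

### Previous results

- Schultz [Sc1] proved that products of spheres have trivial inertia group.
- Basu, Kasilingam and Sarkar [BKS, Theorem A] proved that I_c(M×Sᵏ) = 0 for spin 4-manifolds and for simply connected spin 5-manifolds. They tabulated I_c for non-spin 4-manifolds and k ≤ 16.
- They also showed [BKS, Theorem B] that for k = 4, 5, 6 there are 1, 1, 3 oriented diffeomorphism classes of manifolds homeomorphic to ℂP²×Sᵏ.
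- Masuda and Schultz [MS] proved that I(ℂP²×S³) = Θ₇. Belegradek, Kwasik and Schultz [BeKS] classified the manifolds tangentially homotopy equivalent to ℂP²×S⁷, finding four oriented classes.

Later work treats other factors M for bounded k [BKS2, Sa], and the structure sets of ℂPⁿ×Dᵏ for n, k ≤ 6 [KaM]. I know of no earlier determination of I(ℂP²×Sᵏ) ∩ bP, or of the classification, for k > 7.

### New results

Write |B₂ₘ|/4m = numₘ/denₘ in lowest terms, where B₂ = 1/6, B₄ = −1/30, … are the Bernoulli numbers. Put

$$t_m=2^{2m-2}(2^{2m-1}-1)\,\mathrm{num}_m ,$$

so that t₁, t₂, t₃, t₄ = 1, 28, 496, 8128. Let aₘ = 2 for m odd and aₘ = 1 for m even. For m ≥ 2 the group bP₄ₘ is cyclic of order aₘtₘ. Let Σ(j) denote the homotopy sphere bounding a parallelizable manifold of signature 8j.

**Theorem 1.** Let M be a closed connected oriented smooth 4-manifold of signature s, and let X = M×Sᵏ.

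(a) Suppose M is spin and k ≥ 1. If k ≢ 3 mod 4, then I(X) = 0. If k = 4m−1, then

$$I(X)\subseteq s\,t_m\cdot bP_{4m+4},$$

with equality when M is simply connected.

(b) Suppose M is not spin and k ≥ 4. Then 2·I(X) ⊆ bP_{k+5}. If k = 4m−1, then

$$I(X)\cap bP_{4m+4}\subseteq \gcd(s\,t_m,\;t_{m+1})\cdot bP_{4m+4},$$

with equality when M is simply connected.

Part (a) determines the full inertia group for every simply connected spin 4-manifold and every k. For example, I(K3×Sᵏ) is ℤ/7, ℤ/31, ℤ/127 for k = 3, 7, 11, although I_c vanishes. The proof also gives I(M×Sᵏ) = 0 for simply connected spin 5-manifolds and k ≥ 5.

Browder showed that ℂP²×Σ(j) ≅ (ℂP²×S^{4m−1})#Σ(j) for m ≥ 2; see [BeKS, §2]. Part (b) therefore extends the cancellation theorem of [BeKS] for ℂP² from m = 2 to all m ≥ 2.

**Corollary.** For homotopy (4m−1)-spheres with m ≥ 2, the products ℂP²×Σ(j) and ℂP²×Σ(j′) are orientation-preservingly diffeomorphic if and only if j ≡ j′ mod gcd(tₘ, tₘ₊₁).

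**Theorem 2.** The following table gives the number of oriented diffeomorphism classes of smooth manifolds homeomorphic to X = ℂP²×Sᵏ, and the order of I(X).

| k | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|
| number of classes | 4 | 2 | 6 | 6 | 16 | 2 | 4 | 8 |
| order of I(X) | 248 | 1 | 1 | 1 | 1016 | 1 | 8 | 4 |

The column k = 7 recovers the count in [BeKS]. The classifications in the other seven columns are new.

**Theorem 3.** Let M be as in Theorem 1, let k ≥ 3, and let C ∈ H₂(M;ℤ) be dual to an integral lift of w₂(M). Then

$$I_c(M\times S^k)=\{\eta\cdot\psi(C):\ \psi\in\mathrm{Hom}(H_2(M;\mathbb Z),\Theta_{k+3})\}.$$

This also corrects [BKS, Theorem A(1)(b)] for non-spin manifolds with even intersection form; see §7.

For general non-spin M, Theorem 1 does not determine the elementary abelian 2-group I(X)/(I(X) ∩ bP). Nor does it decide whether the Kervaire sphere lies in I(X).

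## 2. Standard facts

We use the simply connected surgery exact sequence and the following results.

**(F1)** The image of π₄ₘ(G/O) → L₄ₘ = ℤ is aₘtₘℤ for every m ≥ 1 [KM, MM]. Normal invariants satisfy 𝔮(f∘h) = 𝔮(f) + (f⁻¹)\*𝔮(h) [MTW].

**(F2)** Sullivan's formula [MM, Ch. 4]. The Kervaire obstruction of g: W → G/PL, for a closed manifold W, is ⟨v(W)² g\*𝒦, [W]⟩. Here v is the total Wu class and 𝒦 is a universal class in H\*(G/PL;ℤ/2).

**(F3)** Brown's invariant [Br]. Let q be odd. For a closed PL 2q-manifold Y whose Spivak fibration is lifted to the (q+1)-connected cover of BG, there is a quadratic form on H^q(Y;ℤ/2). Its Arf invariant K(Y) is a bordism invariant. The Kervaire obstruction of a degree one normal map Y′ → Y is K(Y′) − K(Y). On (q−1)-connected manifolds with q ≠ 1, 3, 7, K is the classical Kervaire invariant.

**(F4)** The Adams conjecture and its consequences [A1, A4, MM Ch. 5]. For a virtual real bundle γ on a finite complex, rᵉ(ψʳ−1)γ is stably fibre homotopy trivial for large e. The image of J in π^s_{4m−1} is cyclic of order denₘ. At each prime, G/O ≃ BSO × cok J and SG ≃ J × cok J as spaces. The group π_{8j+3}(J) is the image of the J-homomorphism.

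**(F5)** If γ is a real bundle pulled back from a suspension, then

$$\hat A_i(\gamma)=\pm\frac{\mathrm{num}_i}{\mathrm{den}_i}\,ch_{2i}(\gamma\otimes\mathbb C),\qquad L_i(\gamma)=-2^{2i+1}(2^{2i-1}-1)\,\hat A_i(\gamma).$$

The integer numᵢ is odd, and denᵢ has the same 2-adic valuation as 8i.

Names of elements and relations in homotopy groups of spheres are those of Toda [T]. We normalise κ ∈ π^s₁₄ to have Kervaire invariant zero. Throughout, n = dim X.

## 3. The upper bounds in Theorem 1

Since Θ₅ = Θ₆ = 0, assume k ≥ 3. If b₂(M) > 0, unimodularity gives classes x, y ∈ H²(M;ℤ) with xy[M] = 1. Fix such a pair.

### 3.1 The tangent bundle of M

For a complex line bundle L, put R(L) = L + L⁶ − L² − L³. The exponents denote tensor powers, and all terms are regarded as real bundles.

**Lemma 3.1.** TM is stably isomorphic to a bundle

$$\xi=(L^2-L)+\sum_i\pm R(L_i).$$

If M is spin, the first term can be omitted. If also s = 0, one can take ξ = 0.

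*Proof.* Let c be an integral lift of w₂(M), with c = 0 if M is spin. Then c² ≡ s mod 8.

We can arrange that c² ≡ s mod 16. For spin M this is Rochlin's theorem, and for b₂ = 0 both sides vanish. Otherwise, the integer-valued function Q(z) = ((c+2z)² − c²)/8 satisfies Q(x+y) − Q(x) − Q(y) = 1. So it takes an odd value, and we can change c if necessary.

If b₂ > 0, then (x+y)² − x² − y² = 2. So in every case we can write (s−c²)/8 = ∑ ±xᵢ². Choose L and Lᵢ with first Chern classes c and xᵢ. Then w₂(ξ) = w₂(M) and

$$p_1(\xi)=3c^2+24\sum\pm x_i^2=3s=p_1(M).$$

Oriented stable bundles on M are determined by w₂ and p₁. ∎

Put d = 1 if M is spin and d = 2 otherwise. Over any finite complex, a bundle of the form ξ can be written as E′ − E so that there is **a fibre-preserving map S(E) → S(E′) of degree d**.

To see this, note that squaring gives a degree two map S(L) → S(L²). Also,

$$R(L)=(L^6-L^3)-(L^2-L)=(L^6-L^2)-(L^3-L).$$

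By (F4), the stable fibre homotopy class of R(L) is killed by a power of 2 and by a power of 3, so it is trivial. Now take fibrewise joins.

### 3.2 The twisted double

Let Σ ∈ I(X). Choose an orientation-preserving diffeomorphism X → X#Σ, and let f: X → X be its composite with the standard homeomorphism X#Σ → X.

Put A = M×D^{k+1}. Use the diffeomorphism to glue A to the boundary connected sum A♮(Σ×[0,1]). The result is a smooth manifold W₀ with boundary Σ. Coning off the boundary gives a closed PL manifold W, homeomorphic to A ∪_f −A.

The pairs (W,A) and (W₀,A) are k-connected, and W/A ≃ S^{k+1}∧M₊. By Novikov additivity W has signature zero.

Restriction H²(W) → H²(M) is bijective. Hence all the line bundles above extend over W, and so does ξ. For k ≥ 5 we also have H⁴(W) ≅ H⁴(M), and we write ω for the positive generator.

**Proposition 3.2.** If k ≥ 4, then dΣ ∈ bP_{n+1}.

*Proof.* Extend S(E) → S(E′) radially to a proper map Φ: E → E′ over W. Near the cone on Σ, deform Φ so that it is the same in every fibre, with exactly d zeros, all regular and positive. Make it transverse to the zero section over the rest of W₀.

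The zero set V over W₀ is a compact smooth manifold whose boundary consists of d copies of Σ. Its stable tangent bundle is pulled back from TW₀ − ξ.

That bundle is trivial on A, so it lifts to the k-connected cover of BO. This cover is ℓ-connected for ℓ = max(k,7), and 2ℓ > n+1.

Make V connected by surgery. If d = 2, remove a neighbourhood of an arc joining the boundary components, so that the boundary becomes dΣ. Surgery below the middle dimension, preserving the lift, makes V ⌊(n−1)/2⌋-connected. It then has the homotopy type of a complex of dimension at most ⌈(n+1)/2⌉ ≤ ℓ, so it is parallelizable. ∎

This proves the first assertion of (b). It also proves (a) for even k, since then bP_{n+1} = 0.

### 3.3 The Kervaire sphere

Let M be spin, k ≡ 1 mod 4 and k ≥ 5. Write n+1 = 2q, so that 5 ≤ q ≤ k. Since bP₁₄ = 0, we may assume q ≠ 7.

Before any surgery, coning off V gives a degree one normal map V̂ → W. Choose the fibre homotopy equivalence Φ to be pulled back from a product of complex projective spaces. The normal invariant then factors through that product.

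The total Wu class of W is 1. Indeed, vᵢ(W) = 0 for i > q. For 0 < i ≤ q, restriction to M is injective and vᵢ(M) = 0. So by (F2) the Kervaire obstruction of V̂ → W is a polynomial of degree q in classes from H²(W;ℤ), evaluated on [W].

If s = 0, the normal map is the identity. Otherwise b₂ ≥ 2, and all triple products of classes in H²(W;ℤ) vanish. To see this, given z, choose y′ primitive modulo torsion with y′z = 0. Then choose x′ with x′y′ = ω. We get ωz = x′y′z = 0, and every product of two classes is a multiple of ω.

So the obstruction vanishes. Since H^q(W;ℤ/2) = 0, (F3) gives K(V̂) = K(W) = 0. The parallelizable manifold constructed in Proposition 3.2 therefore has Kervaire invariant zero, and Σ = 0.

**Remark on 5-manifolds.** A simply connected spin 5-manifold is stably parallelizable. For k ≥ 5, the proof of Proposition 3.2 applies to it with ξ = 0 and V = W₀. The signature of W is zero. In the Kervaire dimensions k ≥ 8, and the middle cohomology of W vanishes. Hence I(M×Sᵏ) = 0.

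### 3.4 The signature

Let k = 4m−1 with m ≥ 2, and suppose Σ = Σ(j) ∈ I(X). We use an integrality argument in the style of Milnor–Kervaire and Brumfiel [Bru].

Cap off W₀ with a parallelizable manifold to obtain a closed smooth manifold Z of signature ±8j. Its stable tangent bundle is pulled back, along the degree one collapse Z → W, from a bundle ξ + γ. Here γ comes from W/A ≃ S^{4m}∧M₊. Put

$$A_m=\langle\omega\,\hat A_m(\gamma),[W]\rangle,\qquad A_{m+1}=\langle\hat A_{m+1}(\gamma),[W]\rangle .$$

Since H⁶(W) = 0, characteristic classes of sums of line bundles vanish above degree 4. In particular, L(ξ) = 1 + sω. The signature theorem and (F5) give

$$\pm j=s\,t_m\,\frac{A_m}{\mathrm{num}_m}+t_{m+1}\,\frac{A_{m+1}}{\mathrm{num}_{m+1}}.\tag{1}$$

The manifold Z is spin^c with class c. Its Dirac operator has index

$$A_{m+1}+\tfrac18(c^2-s)\,A_m.\tag{2}$$

If b₂ > 0, the index twisted by (L_x−1)(L_y−1) equals Aₘ. So both Aₘ and Aₘ₊₁ are integers. If b₂ = 0, then Aₘ has coefficient zero in (1) and (2), and Aₘ₊₁ is again an integer.

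By Bott periodicity, ch(γ⊗ℂ) is the suspension of the Chern character of a class in K(M). Its components therefore evaluate in ½ℤ. Since numᵢ is prime to 2·denᵢ, (F5) shows that Aᵢ is divisible by numᵢ whenever it is an integer.

Hence j ∈ stₘℤ + tₘ₊₁ℤ. This is the inclusion in (b).

If M is spin, then c = 0, s/8 is even, and the index (2) is divisible by aₘ₊₁. So aₘ₊₁ divides Aₘ₊₁. The second term of (1) is then a multiple of |bP₄ₘ₊₄|. Together with Proposition 3.2, this gives the inclusion in (a) for m ≥ 2.

**The case k = 3 of (a).** Here W is spin. Put p = p₁(W)/2. The Eells–Kuiper invariant gives Σ = Σ(±p²/8).

Classes that vanish on A have square zero, because they come from a suspension. This settles the case s = 0.

If s ≠ 0, put z = xy. Then p = (3s/2)z + w with w² = 0. Modulo 2 we have

$$pz\equiv z^2\equiv Sq^2(x^2y)=0,$$

so wz is even. Thus

$$p^2/8=\tfrac{9s^2}{32}z^2+\tfrac{3s}{8}wz\in\tfrac s4\,\mathbb Z .$$

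Since 16 divides s, the integers s/4 and s generate the same subgroup of ℤ/28. All the upper bounds are now proved.

## 4. Self-equivalences of ℂP² × Sᵏ

By a *family* on a manifold M we mean maps f_p: M → M depending continuously on p ∈ Sᵏ, equal to the identity at the base point. A family defines a self-equivalence f of M×Sᵏ. Its normal invariant lies in the summand [Sᵏ∧M₊, G/O] of [M×Sᵏ, G/O].

Suppose the family is covered by stable bundle automorphisms of the normal bundle ν_M. Then the normal invariant lifts to

$$[S^k\wedge M_+,G]\cong\Omega_{k+4}(M;\nu_M),$$

where the isomorphism with normal bordism is Atiyah duality. Up to sign, the lift is the class of pr∘f: M×Sᵏ → M [MTW].

Put P = ℂP², and let H be the hyperplane bundle. Let F be the space of S¹-equivariant self-maps of S⁵. It is the space of sections of the S⁵-bundle S(3H) = S^{TP⊕ℝ} over P. The map from F to the identity component of Map(P,P) has fibre Map(P,S¹) ≃ S¹. So it is an isomorphism on π_k for k ≥ 3.

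Fibrewise stabilisation and Atiyah duality give the Becker–Schultz homomorphism [BS]

$$\lambda:\pi_k(F)\to\pi^s_{k-1}(P_+).$$

Geometrically, λ(φ) is the framed manifold {(p,[v]) : φ_p(v) = −v}, made transverse, with its projection to P.

The Thom spectrum of −3H over ℂP⁵ is the stunted projective spectrum with cohomology basis x⁻³, …, x². Its quotient by the part over P is P₊. The boundary map of the pair (ℂP⁵,P) is therefore a π^s_\*-linear map

$$\partial=(\partial',\partial''):\ \pi^s_{k-1}(P_+)\longrightarrow\Omega_{k+4}(P;-3H)\cong\pi_k^s\oplus\{S^k\wedge P,S^0\}.$$

The next lemma is a form of Schultz's transfer formula [Sc2].

**Lemma 4.1.** The normal invariant of the self-equivalence f_φ defined by φ ∈ π_k(F) is the image of ±∂λ(φ).

*Proof.* Define a homotopy in ℂP⁵ from pr to pr∘f_φ by

$$([v],p,t)\mapsto[(1-t)v+t\varphi_p(v)\ :\ t(1-t)v].$$

It is equivariant in v, so it pulls H back to H. It therefore represents a class in Ω_{k+5}(ℂP⁵,P;−3H).

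This group is identified with π^s_{k−1}(P₊) by taking the preimage of the projective plane of 0⊕ℂ³. That preimage is {t = ½, φ_p(v) = −v}, which represents ±λ(φ).

The boundary of the class is [pr∘f_φ] − [pr]. Finally, [pr] = 0 because pr extends over P×D^{k+1}. ∎

For a class on Sᵏ∧P, call its restriction to S^{k+2} the *middle component*. Call it a *top class* if it is pulled back from S^{k+4}.

Let e₀ ∈ π^s₀(P₊) and e₁ ∈ π^s₂(P) be generators. In the stunted projective spectrum, Sq²x⁻¹ ≠ 0. Both Sq⁴ and the mod 3 operation P¹ are non-zero on x⁻² and on x⁻¹. Hence:

$$\partial'e_0=\eta,\quad\text{and both }\partial'e_1\text{ and the middle component of }\partial''e_0\text{ generate }\pi_3^s.\tag{3}$$

Since π^s₄ = π^s₅ = 0, we also have:

$$\eta\,\partial''e_0\text{ is a top class from }\pi_6^s=\{0,\nu^2\},\qquad \partial''e_1\text{ is a top class from }\pi_7^s.\tag{4}$$

**Lemma 4.2.**

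(a) If a ∈ π^s_{k−1} desuspends to S⁵, then ae₀ ∈ im λ.

(b) The projection of λ(φ) to the top cell of P is, up to sign, the stabilisation of the evaluation ev(φ) ∈ π_k(S⁵).

(c) Some φ ∈ π₈(F) has ev(φ) = ν₅.

(d) β₁e₁ ∈ λ(π₁₃F).

*Proof.* Under duality, restricting sections to ℂP¹ and then to a point corresponds to the maps P₊ → P → S⁴. This gives (b). For (a), use sections supported in a 4-disc.

For (c), the bundle is non-trivial over ℂP¹. The obstruction to extending ν₅ from a point to ℂP¹ is therefore η₅∘ν₆, which is zero [T, (5.9)].

The obstruction to extending over P lies in π₁₁(S⁵) = ℤ/2{ν₅²}, which injects into π^s₆. It vanishes stably, because P₊ → P has a stable section. So it vanishes.

For (d), the only obstruction to trivialising the S⁵-bundle after fibrewise localisation at 3 is p₁(P) mod 3, which is zero. Moreover, Sᵏ∧P splits at 3. So the class β₁ ∈ π₁₅(S⁵), placed on the 2-cell, extends over P. Its image under λ is ±β₁e₁, since π^s₁₂ = 0. ∎

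## 5. The lower bounds in Theorem 1

Let M be simply connected and k = 4m−1. Put

$$\mathcal I=\{j\in\mathbb Z:\Sigma(j)\in I(X)\}.$$

This group contains aₘ₊₁tₘ₊₁. By the surgery sequence, it also contains the obstruction of every normal map to M×D^{4m} rel boundary, because M×D^{4m} embeds in X×[0,1].

**Products.** Multiplying a generator in (F1) by M shows that saₘtₘ ∈ 𝓘.

If M is spin and m is odd, the 2-part of |bP₄ₘ₊₄| is 2^{2m}, which divides stₘ. So for every m, the integers saₘtₘ and stₘ generate the same subgroup of bP₄ₘ₊₄. This completes (a).

From now on M is not spin and m ≥ 2.

**The class tₘ₊₁.** Choose a line bundle L with c₁(L)² odd. Let γ₀ be the realification of β^{2m}(L−1) on S^{4m}∧M, where β is the Bott class. The Chern character of γ₀⊗ℂ is concentrated in the top degree, where it is odd.

By (F4), γ = 3ᵉ(ψ³−1)γ₀ lifts to G/O for large e. The integers 3^{2m+2}−1 and denₘ₊₁ have the same 2-adic valuation. So by (F5), the surgery obstruction ±Lₘ₊₁(γ)/8 has valuation 2m.

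This is also the valuation of tₘ₊₁. Taking the gcd with aₘ₊₁tₘ₊₁ gives tₘ₊₁ ∈ 𝓘. This completes (b) for even m.

**The class stₘ for odd m.** Now k = 8r+3 with r ≥ 1. We gain the remaining factor of 2 by constructing a self-equivalence.

By Donaldson's theorem and the classification of indefinite forms, the intersection form of M is diagonal. By Wall [W], M is h-cobordant to a connected sum of copies of ±P. The h-cobordism theorem, applied after multiplying by Sᵏ, lets us assume that M is this connected sum.

*Step 1: an element of π_{k+1}(S³).* Toda's class μ₃ ∈ π₁₂(S³) has order 2, so it extends to μ̄: S¹²∪₂e¹³ → S³. Precompose μ̄ with r−1 Adams self-maps of the mod 2 Moore space and with the inclusion of the bottom cell. By the Freudenthal theorem, the Adams map already exists on S¹¹∪₂e¹². Call the result μ ∈ π_{k+1}(S³).

Stably μ is one of Adams's μ-elements, and η²μ ≠ 0 [A4, §12]. It has two further stable properties.

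- νμ = 0. Indeed νμ̄ = 0, since π^s₁₂ and π^s₁₃ have no 2-torsion.
- η²μ is the element of order 2 in im J. Indeed, η²μ̄: S¹¹∪₂e¹² → SG factors through the space J, since π₁₁(cok J) = π₁₂(cok J) = 0. Now apply (F4).

*Step 2: a family on M.* Let α ∈ π_{k+2}(S³) be the suspension of η₂∘μ. Put h = η₂∘μ∘η ∈ π_{k+2}(S²). The suspension of h is α∘η, and its stable class is η²μ.

Regard h as a family h_p of degree one self-maps of S². Define a family on S⁴ = (ℝ³×ℝ) ∪ {∞} by

$$\hat h_p(w,t)=\bigl(|w|\,h_p(w/|w|),\ t\bigr).$$

It preserves each ball centred on the t-axis, and the complement of that ball. It commutes with dilations and with translations and reflections of the t-coordinate.

On S³ ⊂ ℍ = ℂ², with the circle acting on the right, put

$$\varphi_p(v)=\alpha\bigl(p\wedge\eta_2(v)\bigr)\cdot v .$$

This family is equivariant. Forgetting equivariance, its class is α∘η, so it is homotopic to ĥ restricted to S³.

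Extend φ radially to ℂ², and define a family on P by [v:z] ↦ [φ_p(v):z]. On the unit ball about [0:1] it is the cone on φ. Using the homotopy along the radii, deform it to equal ĥ on a smaller ball.

Now form M = S⁴ # ±P # ⋯ # ±P, using these small balls and disjoint balls centred on the t-axis. The families glue to a family on M. Let f be the resulting self-equivalence of X. Leave one further ball D on the axis unused.

*Step 3: f has trivial normal invariant.* The family extends over the standard cobordism T from S⁴ ⊔ ±P ⊔ ⋯ ⊔ ±P to M, by using ĥ×id on each 1-handle.

The space T is homotopy equivalent to the wedge of the incoming components. So [Sᵏ∧T₊, G/O] restricts injectively to those components. It therefore suffices to check S⁴ and P.

For S⁴, the framed map S⁴×Sᵏ → S⁴ has null-bordant source, and the preimage of a point represents η²μ. So the normal invariant is pulled back from η²μ ∈ π_k(G). This class dies in G/O.

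For P, the equations φ_p(v) = −v and z = −z cut out α⁻¹(−1). This set lies over a contractible part of P. Thus λ = ημ·e₀. By Lemma 4.1, (3), (4) and νμ = 0, the normal invariant is the image of (η²μ, 0). It is again trivial.

*Step 4: the resulting homotopy sphere.* By the surgery sequence, f is homotopic to a composite X → X#Σ(j) → X of a diffeomorphism and the standard homeomorphism. So j ∈ 𝓘, and §3.4 applies with W ≃ A ∪_f −A.

The two copies of D×D^{k+1} in A ∪_f −A form the mapping cylinder of an S³-fibration over S^{4m}. Its stable class is η²μ. Its core ι: S^{4m} → W meets M once. The Spivak fibration of W restricts along ι to the inverse of this fibration.

On the other hand, Z → W is a degree one normal map, so the Spivak fibration is that of −(ξ+γ). Line bundles on S^{4m} are trivial. Hence J(ι\*γ) = η²μ has order 2.

It follows that ι\*γ is an odd multiple of denₘ/2 times a generator of π₄ₘ(BO). Since m is odd, the complexification of that generator has Chern character ±2. By (F5), **Aₘ is odd**.

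By (1), j is congruent modulo tₘ₊₁ to an odd multiple of stₘ. Since 2stₘ and tₘ₊₁ lie in 𝓘, so does stₘ. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Let X = P×Sᵏ with k ≥ 5. Since [P, Top/O] = 0, the normal invariants of homeomorphisms to X form the finite group

$$N_k=\ker\bigl([S^k\wedge P_+,G/O]\to[S^k\wedge P_+,G/Top]\bigr).$$

Let D_k be the image of ∂λ in [Sᵏ∧P₊, G/O], and put Q_k = N_k/(N_k ∩ D_k).

**Proposition 6.1.** Consider oriented smooth manifolds homeomorphic to X, up to orientation-preserving diffeomorphism and connected sum with elements of bP_{n+1}. They correspond bijectively to the orbits of complex conjugation on Q_k.

*Proof.* Since X has an orientation-reversing diffeomorphism, we may take all homeomorphisms to preserve orientation.

Let g be an orientation-preserving self-equivalence of X. After composing with conjugation, g is the identity on cohomology. Its component X → Sᵏ is homotopic to the projection, because [P, SG_{k+1}] = [P, SG] = 0. Its other component is adjoint to a map from Sᵏ to the identity component of Map(P,P). So g ≃ f_φ for some φ ∈ π_k(F).

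The map f_φ acts trivially on [Sᵏ∧P₊, G/O], since the family and a given class can be supported over disjoint discs in Sᵏ. By (F1) and Lemma 4.1, composing with the maps f_φ translates normal invariants by exactly the elements of D_k. The surgery sequence completes the proof. ∎

### The groups N_k

We have N_k = (Θ_k/bP_{k+1}) ⊕ Ñ_k, with Ñ_k ⊆ [Sᵏ∧P, G/O]. The reduced KO-theory of P is torsion free. So by (F4), the torsion subgroup of [Sᵏ∧P, G/O] is [Sᵏ∧P, cok J]. It fits into an exact sequence

$$0\to\pi_{k+4}/\eta\,\pi_{k+3}\to[S^k\wedge P,\mathrm{cok}\,J]\to\ker(\eta:\pi_{k+2}\to\pi_{k+3})\to0,$$

where πᵢ = πᵢ(cok J). These groups have the following generators [T].

| i | 9 | 10 | 11, 12 | 13 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|---|
| generators | ν³ = ηε | β₁ | none | α₁β₁ | κ, σ² | ηκ | η\* | ηη\*, νκ | ν\* |
| orders | 2 | 3 | | 3 | 2, 2 | 2 | 2 | 2, 2 | 8 |

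Multiplication by η kills ν³, σ², ηκ and νκ, and η²η\* = 4ν\*.

For odd k, [Sᵏ∧P, G/Top] = 0. For even k, that group is an extension of π_{k+2}(G/Top) by π_{k+4}(G/Top). The only listed generator that is non-zero in G/Top is σ². We obtain:

| k | Θ_k/bP_{k+1} | Ñ_k |
|---|---|---|
| 7 | 0 | ℤ/2, middle ν³ |
| 8 | ℤ/2{ε} | ℤ/3, middle β₁ |
| 9 | (ℤ/2)²{ηε, μ} | ℤ/3, top α₁β₁ |
| 10 | ℤ/6{ημ, β₁} | ℤ/2, top κ |
| 11 | 0 | ℤ/3, middle α₁β₁ |
| 12 | 0 | ℤ/2, top η\* |
| 13 | ℤ/3{α₁β₁} | order 4: top νκ, middle ηκ |
| 14 | ℤ/2{κ} | ℤ/4, top ν\* |

In this section μ denotes Toda's element of π^s₉. Conjugation fixes the first summand and all top classes, and it negates middle components.

### The cases

We use Lemma 4.2, formulas (3) and (4), and the exact sequence

$$0\to(\pi^s_{k-3}/\eta\,\pi^s_{k-4})\,e_1\to\pi^s_{k-1}(P)\to\ker(\eta:\pi^s_{k-5}\to\pi^s_{k-4})\to0.$$

Recall that bP_{n+1} = 0 when k is even and when k = 9.

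**k = 7.** The class ν² desuspends to S⁵, and ∂″(ν²e₀) has middle component ν³. So Q₇ = 0, and every manifold is some X#Σ(j). By Theorem 1 there are gcd(28,496) = 4 classes. Hence |I(X)| = 992/4 = 248.

**k = 8.** Take φ as in Lemma 4.2(c). Modulo ηπ^s₇ ⊆ im J, the element ∂′λ(φ) lies in ⟨ν,η,ν⟩ = {ν̄}. Since ν̄ ≡ ε modulo im J, the group D₈ contains the 2-primary part of N₈.

At the prime 3, P splits stably. The group π^s₇(P₊) is then generated by α₂ on the 0-cell and α₁ on the 4-cell. The middle components of their images are multiples of α₁α₂ = 0.

So Q₈ = ℤ/3, and conjugation acts by −1. There are two classes. Also I(X) ⊆ Θ₁₂ = 0.

**k = 9.** Here π^s₈(P₊) = π^s₈e₀ ⊕ π^s₆e₁ is a 2-group. Its image under ∂′ is spanned by ηε and ν³, which agree modulo im J. The class ε desuspends to S⁵, so D₉ = ℤ/2{ηε}.

Thus Q₉ has order 6 and conjugation acts trivially. The group Θ₁₃ injects into Q₉, so I(X) = 0.

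**k = 10.** Here π^s₉(P₊) = π^s₉e₀ ⊕ π^s₇e₁. The map ∂ kills ηπ^s₈e₀, since η² and ν annihilate π^s₈. It sends π^s₇e₁ into the span of (0,σ²). It sends μe₀, which lies in im λ, to some pair (ημ,z).

The class (0,σ²) has non-zero surgery obstruction, so it is not in D₁₀. Hence D₁₀ = {0, (ημ,z)}.

The surgery obstruction of (ημ,z) vanishes, and ημ is trivial in G/Top. So z ∈ {0,κ} and D₁₀ ⊆ N₁₀. Thus Q₁₀ has order 6, conjugation acts trivially, and I(X) = 0.

**k = 11.** The class β₁ desuspends to S⁵, and ∂″(β₁e₀) has middle component ±α₁β₁. So Q₁₁ = 0. By Theorem 1 there are gcd(496,8128) = 16 classes. Hence |I(X)| = |Θ₁₅|/16 = 1016.

**k = 12.** We show that D₁₂ = 0. The torsion subgroup of [S¹²∧P₊, G/O] has order 4, so we work at the prime 2.

The stable image of π₁₂(S⁵) is 8π^s₇, while the kernel of η on π^s₇ is 2π^s₇. By Lemma 4.2(b), every element of im λ has the form

$$ae_0+be_1+4z,\qquad a\in\pi^s_{11},\quad b\in\pi^s_9 .$$

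The term 4z contributes zero. The term be₁ contributes a top class from π^s₉·σ ⊆ {0, ηρ} ⊆ im J, hence zero.

Finally, a lies in im J, and ∂″e₀ is represented by a map of spaces S¹²∧P → S¹¹. So a·∂″e₀ factors through O and dies in G/O.

Thus Q₁₂ = Θ₁₆ = ℤ/2. There are two classes and I(X) = 0.

**k = 13.** Multiplication by η is injective on π^s₈, so π^s₁₂(P₊) = ℤ/3{β₁e₁}. By Lemma 4.2(d) and (3), D₁₃ is the first summand of N₁₃. So Q₁₃ = Ñ₁₃ has order 4.

Conjugation acts trivially on this group. Indeed, conjugation minus the identity on S¹³∧P factors through a map r: S¹³∧P → S¹⁵ of degree −2 on the bottom cell. The composite η∘r is a top class from ⟨η,2,η⟩, which consists of even multiples of ν. So κ∘η∘r = 0.

Next let N be any smooth manifold homeomorphic to X. Pull σ² ∈ π₁₄(G/O) back to N×[0,1] rel boundary. By (F2), its Kervaire obstruction is χ(P) mod 2, which is 1. This is the argument used in [BKS] for k = 5. So bP₁₈ ⊆ I(N), and there are four classes.

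The image of Θ₁₇ in Q₁₃ has order 2. Since |Θ₁₇| = 16, we get |I(X)| = 8.

**k = 14.** We first show that ∂′(π^s₁₃(P₊)) ⊆ {0,σ²}, working at the prime 2. Since π^s₁₃ vanishes at 2 and νπ^s₁₁ = 0, only lifts of ν³ and η²σ from the top cell matter.

A lift of ν³ can be chosen divisible by ν². Its image lies in ν²π^s₈ = 0.

A lift of η²σ has image in

$$\langle\nu,\eta,\eta^2\sigma\rangle\subseteq\langle\nu,\eta^3,\sigma\rangle=\langle\nu,4\nu,\sigma\rangle .$$

The last bracket contains 2⟨ν,2ν,σ⟩ = {0}. Its indeterminacy is νπ^s₁₁ + π^s₇σ = {0,σ²}. This proves the claim.

Since σ² does not come from Θ₁₄, every element of N₁₄ ∩ D₁₄ is a top class. It is therefore the normal invariant of X#Σ for some Σ ∈ I(X). By Theorem 1(b), 2Σ = 0.

The 2-torsion subgroup of Θ₁₈ = π^s₁₈ = ℤ/8 ⊕ ℤ/2 consists of multiples of η [T]. So it dies in N₁₄. Therefore N₁₄ ∩ D₁₄ = 0, and Q₁₄ has order 8 with trivial conjugation action. Also I(X) = (ℤ/2)². ∎

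## 7. Proof of Theorem 3

By [BKS, §2], I_c(M×Sᵏ) is the kernel of Θₙ → [Sᵏ∧M, Top/O]. Use the Atiyah–Hirzebruch spectral sequence of M for the infinite loop space Top/O. The kernel consists of the classes in H⁴(M;Θₙ) killed by d₂ from H²(M;Θₙ₋₁) or by d₃ from H¹(M;Θₙ₋₂).

Every map M → K(ℤ/r,1) lifts to a 3-dimensional lens space, because the only obstruction is a torsion class in H⁴(M;ℤ) = ℤ. A lens space is parallelizable, so its top cell splits off stably. Thus every class in H¹(M;Θₙ₋₂) is a permanent cycle.

The differential d₂ is reduction mod 2, followed by Sq², followed by multiplication by η. By Wu's formula it sends a ∈ H²(M;Θₙ₋₁) to η·⟨a,C⟩. Since H²(M;Θₙ₋₁) → Hom(H₂(M), Θₙ₋₁) is onto, the theorem follows. ∎

If the intersection form is odd, the formula gives ηΘ_{k+3}, as in [BKS]. For an Enriques surface, C can be chosen of order 2. Since Θ₂₀ = ℤ/24, the formula then gives I_c(M×S¹⁷) = 0. So the case k = 17 of [BKS, Theorem A(1)(b)] needs an extra hypothesis, such as oddness of the intersection form.
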